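\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Han}{\mathcal{H}_{\mathrm{an}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Subexponential Hardy sequences on nilmanifolds]{Equidistribution of subexponential Hardy sequences on nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

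\begin{abstract}
We study nil-orbits $(b^{[a(n)]}x)_{n\in\N}$ when $a(t)$ grows faster than every polynomial and lies in the Hardy field of the structure $\R_{\mathrm{an},\exp}$. We show that every such function of subexponential growth, for example $e^{\sqrt t}$ or $e^{(\log t)^2}$, becomes good for all nilsystems simultaneously after almost every perturbation of the form $a(t)^\eta g(1/\log t)$, with $g$ analytic and $\eta>0$ as small as we like. For exponential growth this always fails. We also show that ``almost every'' cannot be replaced by ``every'' once $\log a(t)$ grows faster than $\sqrt t(\log t)^2$. In that range the fractional parts can be prescribed, and for every $s$ there are functions that are good for $s$-step nilsystems and bad for $(s+1)$-step ones. The freedom to prescribe fractional parts disappears at $e^{\sqrt t}$.
\end{abstract}

\keywords{Nilmanifold, equidistribution, Hardy field, intermediate growth.}

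\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}
Let $X=G/\Gamma$ be a nilmanifold, $b\in G$, and $x\in X$. The orbit $(b^nx)_{n\in\N}$ is equidistributed in its closure, which is a sub-nilmanifold of $X$ (see \cite{Le}). Frantzikinakis \cite{Fr} proved that the limiting distribution is unchanged when $n$ is replaced by $[a(n)]$, where $a(t)$ is a Hardy field function of polynomial growth that stays logarithmically away from the real multiples of integer polynomials. This extends a theorem of Boshernitzan \cite{Bo2} on the circle, and was extended in turn by Richter \cite{Ri}. It is also shown in \cite{Fr} that, for Hardy sequences of polynomial growth, circle rotations detect every obstruction to convergence on nilmanifolds.

Much sparser good sequences are obtained in \cite{Fr} by choosing integers independently at random, following Boshernitzan \cite{Bo1} and Bourgain \cite{Bou}. These can have any subexponential growth, but they have no regularity. The case of smooth sequences of super-polynomial growth is left open there, with $(e^{\sqrt n})_{n\in\N}$ and $(e^{(\log n)^2})_{n\in\N}$ named as examples that should be good.

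Little is known about such sequences even on the circle. Karatsuba \cite{Ka} proved equidistribution for $e^{(\log n)^\gamma}$ when $1<\gamma<3/2$. Daskalakis, Mirek, and Wierdl \cite{DMW} recently obtained pointwise ergodic theorems in part of this range. These arguments replace $a(t)$ near $N$ by a Taylor polynomial of degree about $\log a(N)/\log N$, and Vinogradov's method gives no cancellation once this degree exceeds $\sqrt{\log N}$. Both examples above lie beyond that point.

In this article we treat the whole range between polynomial and exponential growth, and find two phenomena. First, the typical function of each growth rate behaves exactly as in the polynomial case. For instance, for almost every power series $g$ the sequences
\begin{equation}\label{E:examples}
\big[e^{\sqrt n}+e^{\sqrt n/100}g(1/\log n)\big],\qquad
\big[e^{(\log n)^2}+e^{(\log n)^2/100}g(1/\log n)\big]
\end{equation}
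equidistribute every orbit of every nilsystem in its closure. Second, just beyond $e^{\sqrt t}$ the theory of \cite{Fr} breaks down for individual functions, even analytic ones definable in an o-minimal structure. Equidistribution can fail, and circle rotations no longer detect all obstructions.

We do not prove that the unperturbed sequences $(e^{\sqrt n})$ and $(e^{(\log n)^2})$ are good, and our method does not single out any explicit $g$. Those questions remain open.

\subsection{Equidistribution results}
We work in the Hardy field $\Han$ of germs definable in $\R_{\mathrm{an},\exp}$ (see Section~\ref{SS:Hardy}). It contains all logarithmico-exponential functions. A positive function $a\in\Han$ has \emph{intermediate growth} if
$$
\log t\prec\log a(t)\prec t.
$$
Fix $\eta\in(0,1]$ for the rest of the article. If $g$ is a real power series with positive radius of convergence and $g(0)=0$, we put
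$$
a_g(t)=a(t)+a(t)^\eta g(1/\log t).
$$
Then $a_g\in\Han$ and $a_g(t)/a(t)\to1$. The phrase \emph{almost every $g$} refers to the random series $g(x)=\sum_{j\geq1}\omega_jx^j$, where the $\omega_j$ are independent standard real Gaussians. Its radius of convergence is almost surely $1$.

\subsubsection{A single nil-orbit}
As in \cite{Fr}, a sequence of times is \emph{pointwise good for nilsystems} if every nil-orbit sampled at these times has a limiting distribution. Our main result gives the exact range of growth in which the typical function is good, and identifies the limit.

\begin{theorem}\label{T:A}
Let $a\in\Han$ have intermediate growth. Then almost every $g$ has both of the following properties.

$(i)$ For every nilmanifold $X=G/\Gamma$ with $G$ connected and simply connected, every $b\in G$, and every $x\in X$, the sequence $(b^{a_g(n)}x)_{n\in\N}$ is equidistributed in $\overline{(b^sx)}_{s\in\R}$.

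$(ii)$ For every nilmanifold $X=G/\Gamma$, every $b\in G$, and every $x\in X$, the sequence $(b^{[a_g(n)]}x)_{n\in\N}$ is equidistributed in $\overline{(b^nx)}_{n\in\N}$.

If instead $a(t)\geq e^{ct}$ for some $c>0$ and all large $t$, then $(ii)$ fails for every $g$, already for $X=\T$.
\end{theorem}

\begin{remarks}
$\bullet$ The point of the theorem is that the exceptional set does not depend on $X$, $b$, or $x$. For one fixed orbit, a statement of this kind is a second moment computation in the tradition of Weyl and Koksma.

$\bullet$ There is far less randomness here than in \cite[Theorem~1.4]{Fr}. Up to a negligible error, the values of $a_g$ on $(N,2N]$ depend on only $O(\log a(N))$ coefficients of $g$. In the second example of \eqref{E:examples}, $O((\log N)^2)$ parameters govern $N$ terms.
\end{remarks}

\subsubsection{Several nil-orbits}
Independent perturbations produce independent orbits. No separation of the growth rates is needed.

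\begin{theorem}\label{T:several}
Let $a_1,\ldots,a_\ell\in\Han$ have intermediate growth, let $g_1,\ldots,g_\ell$ be independent copies of the random series, and put $k_i(n)=[(a_i)_{g_i}(n)]$.

Then almost surely, for all nilmanifolds $X_i=G_i/\Gamma_i$ and all $b_i\in G_i$, $x_i\in X_i$, the sequence
$$
(b_1^{k_1(n)}x_1,\ldots,b_\ell^{k_\ell(n)}x_\ell)_{n\in\N}
$$
is equidistributed in $\overline{(b_1^nx_1)}_{n\in\N}\times\cdots\times\overline{(b_\ell^nx_\ell)}_{n\in\N}$.
\end{theorem}

\subsubsection{More general classes of systems}
Only two features of nil-orbits enter the proofs. A sequence $F\colon\N\to[0,1]$ has \emph{uniform mean} $c(F)$ if
$$
\lim_{M\to\infty}\sup_{k\in\N}\big|\E_{0\leq m<M}F(k+m)-c(F)\big|=0.
$$
A family $\F$ of sequences $\N\to[0,1]$ has \emph{polynomial complexity} if for every $\delta>0$ there is $C$ with the following property. For every $Q\geq2$ one can find at most $Q^C$ members of $\F$ such that each $F\in\F$ is within $\delta$ of one of them, uniformly on $[1,Q]$. We call these members a \emph{$\delta$-net on $[1,Q]$}.

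\begin{theorem}\label{T:general}
Let $k_1(n),\ldots,k_\ell(n)$ be as in Theorem~\ref{T:several}, and let $\F$ be a countable union of families of polynomial complexity.

Then almost surely, for all $F_1,\ldots,F_\ell\in\F$ that have uniform means,
$$
\lim_{N\to\infty}\E_{1\leq n\leq N}F_1(k_1(n))\cdots F_\ell(k_\ell(n))=c(F_1)\cdots c(F_\ell).
$$
\end{theorem}

\begin{remark}
This applies to all orbits of the horocycle map on a given compact quotient of $\mathrm{SL}_2(\R)$, since that map is uniquely ergodic and its orbits diverge polynomially. It also applies to all orbits of a given uniquely ergodic subshift with polynomially many words of each length.
\end{remark}

\subsubsection{Growth beyond $e^{\sqrt t}$}
It is indicated in \cite{Bo2} that in general Hardy fields no condition of super-polynomial growth should force equidistribution. One might hope for better behavior in a field as tame as $\Han$. The next result shows that this hope fails just above $e^{\sqrt t}$.

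\begin{theorem}\label{T:flexible}
Let $a\in\Han$ have intermediate growth and satisfy $\log a(t)\succ\sqrt t(\log t)^2$.

$(i)$ For every real sequence $(\beta_n)_{n\in\N}$ there is $g$ such that $\norm{a_g(n)-\beta_n}\ll n^{-8}$.

$(ii)$ For every $s\in\N$ there is $g$ with the following two properties. The conclusion of Theorem~\ref{T:A}$(ii)$ holds whenever $G$ is connected, simply connected, and $s$-step nilpotent. The sequence $(\sqrt2\,[a_g(n)]^{s+1})_{n\in\N}$ has no limiting distribution in $\T$.
\end{theorem}

The sequence $(\sqrt2\,k^{s+1})_{k\in\N}$ is a coordinate of an orbit in an $(s+1)$-step nilsystem. So in this range of growth, no class of nilsystems of bounded step decides whether a Hardy sequence is pointwise good for nilsystems. The growth hypothesis in part $(i)$ is sharp up to the logarithmic factor:

\begin{proposition}\label{P:rigid}
Let $a\in\Han$ have intermediate growth and satisfy $\log a(t)\ll\sqrt t$.

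Then for Haar almost every $(\beta_n)\in\T^\N$ there is no $g$ such that $\norm{a_g(n)-\beta_n}\leq1/4$ for all large $n$.
\end{proposition}

This suggests the following form of the expectation expressed in \cite{Fr}. By Theorem~\ref{T:flexible}, the exponent $1/2$ in it cannot be increased.

\begin{conjecture}
If $a\in\Han$ has intermediate growth and $\log a(t)\ll\sqrt t$, then properties $(i)$ and $(ii)$ of Theorem~\ref{T:A} hold for every $g$.
\end{conjecture}

\subsection{Applications}
Theorem~\ref{T:A} carries the applications in \cite[Section~1.3]{Fr} over to every intermediate growth rate.

\begin{corollary}
Let $a\in\Han$ have intermediate growth. For almost every $g$, the following hold for every non-constant $q\in\Z[t]$.

$(i)$ The sequence $(q([a_g(n)])\beta)_{n\in\N}$ is equidistributed in $\T$ for every irrational $\beta$.

$(ii)$ In every invertible measure preserving system $(Y,\mu,T)$, for every $f\in L^2(\mu)$, the averages $\E_{1\leq n\leq N}T^{q([a_g(n)])}f$ converge in $L^2(\mu)$ to the same limit as $\E_{1\leq n\leq N}T^{q(n)}f$.

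$(iii)$ If $q(0)=0$, then every set of integers with positive upper density contains two distinct elements whose difference is $q([a_g(n)])$ for some $n$.
\end{corollary}

\begin{proof}
For every $\beta\in\R$ the sequence $e(q(k)\beta)$ is a continuous function evaluated along a nil-orbit. By Theorem~\ref{T:A}, its averages along $k=[a_g(n)]$ and along $k=n$ have the same limit. Weyl's theorem now gives $(i)$, and the spectral theorem gives $(ii)$. Part $(iii)$ follows from $(ii)$, the correspondence principle, and the positivity of $\lim_N\E_{1\leq n\leq N}\mu(A\cap T^{-q(n)}A)$ when $\mu(A)>0$ (see \cite{Fu}).
\end{proof}

\subsection{Structure of the article}
Section~\ref{S:background} collects the facts we quote. In Section~\ref{S:interpolation} we construct perturbations that move one value $a_g(n)$ and leave certain others fixed.

In Section~\ref{S:random} we prove Theorems~\ref{T:A}--\ref{T:general}. As in \cite{Bou} and \cite[Section~6]{Fr}, we take a union bound over a net of orbits. The new ingredient is a large deviation estimate that beats every power of $a(N)$, although the terms are strongly dependent. For slow growth it rests on the limited independence that polynomial interpolation provides, an idea familiar over finite fields \cite{Jo}. For fast growth it rests on a martingale. No exponential sums are estimated.

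In Section~\ref{S:flexible} we prove Theorem~\ref{T:flexible} and Proposition~\ref{P:rigid}.

\subsection{Notational conventions}
We write $e(t)=e^{2\pi it}$, $[t]$ for the integer part, $\norm t=d(t,\Z)$, and $\E_{n\in A}$ for the average over a finite set $A$. Probability and expectation are $\bP$ and $\bE$. The relation $u\prec v$ means $u/v\to0$, and $u\ll v$ means $|u|\leq C|v|$ for large values of the variable. Sequences need only be defined for large $n$, and sequences on $\N$ are extended to $\Z$ by zero. We put
$$
x_n=1/\log n,\qquad \Delta F(k)=F(k+1)-F(k).
$$
For a polynomial $p$, the sum of the absolute values of its coefficients is denoted by $\norm p_1$. This norm is submultiplicative.

\section{Background on Hardy fields and nilmanifolds}\label{S:background}

\subsection{Hardy fields}\label{SS:Hardy}
The structure $\R_{\mathrm{an},\exp}$ is the real field with the exponential function and all restricted analytic functions. It is o-minimal \cite{DMM}, so the germs at $+\infty$ of its definable functions form a Hardy field $\Han$. This field is closed under $\exp$, under $\log$ of positive germs, and under substitution of a germ tending to $0$ into a convergent power series. In particular $a_g\in\Han$.

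Germs in $\Han$ are eventually monotone, and the quotient of any two nonzero germs has a limit in $[-\infty,\infty]$. If $a$ has intermediate growth and $\varphi=\log a$, then $t\varphi'(t)/\varphi(t)$ is bounded by l'H\^opital's rule. Hence
\begin{equation}\label{E:doubling}
\log a(2t)\ll\log a(t).
\end{equation}

\subsection{Nilmanifolds}
A nilrotation is uniquely ergodic on each of its orbit closures, and the same holds for a nilflow (see \cite{Le} and \cite[Section~2.2]{Fr}). So for continuous $f\colon X\to[0,1]$, the sequence $f(b^kx)$ has a uniform mean, equal to the integral of $f$ over the orbit closure.

The next lemma restates what is proved in \cite[Section~6]{Fr}.

\begin{lemma}\label{L:complexity}
There is a countable union $\mathcal N$ of families of polynomial complexity with the following properties. Every member of $\mathcal N$ has a uniform mean. For every nilmanifold $X=G/\Gamma$, continuous $f\colon X\to[0,1]$, $b\in G$, and $x\in X$, the sequence $f(b^kx)$ is a uniform limit of members of $\mathcal N$.
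\end{lemma}

\begin{proof}
By the lifting argument and the change of base point in \cite[Section~2.2]{Fr}, we may assume that $G$ is connected and simply connected and that $x=\Gamma$. Up to isomorphism there are countably many such nilmanifolds. For each of them choose a countable dense set of Lipschitz functions $f\colon X\to[0,1]$, and cover $G$ by countably many balls $B$. Let $\mathcal N$ be the union of the families $\{(f(b^k\Gamma))_{k\in\N}\colon b\in B\}$.

By \cite[Lemma~6.4]{Fr}, there is $C$ such that $d(b^k\Gamma,\tilde b^k\Gamma)\leq Ck^Cd(b,\tilde b)$ for $b,\tilde b\in B$ and $k\in\N$. The ball $B$ has $\varepsilon$-nets of size $O(\varepsilon^{-\dim G})$. So each family has polynomial complexity.
\end{proof}

We use one further fact, only in the proof of Theorem~\ref{T:flexible}$(ii)$.

\begin{lemma}\label{L:orthogonal}
Let $X=G/\Gamma$ with $G$ connected, simply connected, and $s$-step nilpotent. Let $f\in C(X)$, $b\in G$, and $x\in X$. Then, uniformly over intervals $I\subset\N$,
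$$
\lim_{|I|\to\infty}\E_{k\in I}f(b^kx)\cos(2\pi\sqrt2\,k^{s+1})=0.
$$
\end{lemma}

\begin{proof}
We may assume that $f$ is Lipschitz with values in $[-1,1]$. By \cite[Corollary~11.6]{GT}, a function $[1,M]\to[-1,1]$ that has correlation at least $\delta$ with $f(b^ky)$ has Gowers $U^{s+1}[M]$ norm bounded below, uniformly in $M$, $b$, and $y\in X$. The $U^{s+1}[M]$ norm of $k\mapsto e(\pm\sqrt2(k_0+k)^{s+1})$ does not depend on $k_0$, and it tends to $0$ as $M\to\infty$ by Weyl's theorem.
\end{proof}

\section{Two interpolation results}\label{S:interpolation}

Adding a polynomial $p$ to $g$ changes $a_g(n)$ by $a(n)^\eta p(x_n)$. We need polynomials with small coefficients that change one value and not certain others. The first lemma handles a few well-spaced points exactly.

\begin{lemma}\label{L:Lagrange}
Let $N$ be large, and divide $(N,2N]$ into consecutive intervals $W_1,\ldots,W_K$, each containing at least $N/(2K)$ integers. Let $S\subset(N,2N]$ be a set of integers that meets only intervals whose indices have the same parity, and has at most two points in each.

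Then for every $n\in S$ there is a polynomial $p$ with $p(0)=0$, $p(x_n)=1$, and $p(x_m)=0$ for $m\in S\setminus\{n\}$, such that
$$
\norm p_1\leq\exp\big(O(\log N+K+|S|\log\log N)\big).
$$
\end{lemma}

\begin{proof}
Take
$$
p(x)=\frac{x}{x_n}\prod_{m\in S\setminus\{n\}}\frac{x-x_m}{x_n-x_m}.
$$
We have $\norm{x-x_m}_1\leq2$, and the mean value theorem gives $|x_n-x_m|\geq|n-m|/(2N\log^2(2N))$. Hence
$$
\norm p_1\leq\log(2N)\,\big(4\log^2(2N)\big)^{|S|}\prod_{m\in S\setminus\{n\}}\frac{N}{|n-m|}.
$$
Let $n\in W_j$. At most one other point of $S$ lies in $W_j$, and it contributes at most $N$ to the last product. For $1\leq i\leq K$, at most four points lie in $W_{j-2i}\cup W_{j+2i}$, and each is at distance at least $iN/(2K)$ from $n$. So the product is at most
$$
N\prod_{i=1}^K(2K/i)^4\leq N(2e)^{4K}.\qedhere
$$
\end{proof}

The second lemma handles all earlier points at once, approximately. It uses the fact that a polynomial of degree about $\sqrt n$ can distinguish an endpoint from $n$ equally spaced points. This use of Chebyshev polynomials is classical; compare \cite{NS} and \cite{BEK}. It is the source of the threshold $e^{\sqrt t}$.

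\begin{lemma}\label{L:Chebyshev}
Let $h(t)$ increase to infinity and satisfy $\log h(t)\succ\sqrt t(\log t)^2$.

Then there are $n_0$ and polynomials $p_n$, $n\geq n_0$, with $p_n(0)=0$ and
$$
\norm{p_n}_1\leq n^{-10},\qquad h(n)p_n(x_n)=1,\qquad |h(m)p_n(x_m)|\leq n^{-10}\quad(n_0\leq m<n).
$$
\end{lemma}

\begin{proof}
Let $n$ be large. Put $d=\lceil13\sqrt n(\log n)^2\rceil$, let $T_d$ be the Chebyshev polynomial of degree $d$, and set
$$
L(x)=\frac{1+x_{n-1}-2x}{1-x_{n-1}},\qquad
p_n(x)=\frac{x\,T_d(L(x))}{x_n\,h(n)\,T_d(L(x_n))}.
$$
Then $p_n(0)=0$ and $h(n)p_n(x_n)=1$. The map $L$ sends $[x_{n-1},1]$ onto $[-1,1]$, so $|T_d(L(x_m))|\leq1$ for $3\leq m<n$.

With $\gamma=1/(n\log^2n)$ we have $x_{n-1}-x_n\geq\gamma$, and so $L(x_n)\geq1+2\gamma$. Since $T_d(y)\geq\frac12(y+\sqrt{y^2-1})^d$ for $y\geq1$, we get
$$
T_d(L(x_n))\geq\tfrac12(1+2\sqrt\gamma)^d\geq\tfrac12e^{d\sqrt\gamma}\geq\tfrac12n^{13}.
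$$
As $h$ is increasing, $|h(m)p_n(x_m)|\leq2n^{-13}\log n\leq n^{-10}$ for $n_0\leq m<n$.

Finally, the recursion for Chebyshev polynomials gives $\norm{T_d}_1\leq3^d$, and $\norm L_1\leq7$ once $x_{n-1}\leq1/2$. Thus $\norm{p_n}_1\leq21^d/h(n)$. This is at most $n^{-10}$ for large $n$, because $d\prec\log h(n)$.
\end{proof}

\section{Nil-orbits and random Hardy sequences}\label{S:random}

In this section $g$ is the Gaussian power series.

\subsection{A reduction}
Theorems~\ref{T:A}--\ref{T:general} follow from the next estimate, in which the test functions are arbitrary.

\begin{proposition}\label{P:key}
Let $h\in\Han$ have intermediate growth, and let $C>0$ and $0<\delta<1$.

Then for all large $N$ the following holds. For any real numbers $A_n$ and functions $F_n\colon\Z\to[0,1]$, $N<n\leq2N$, the random variables $Z_n=A_n+h(n)g(x_n)$ satisfy
$$
\bP\Big(\big|\E_{N<n\leq2N}\Delta F_n([Z_n])\big|>\delta\Big)\leq h(N)^{-C}.
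$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:general}, assuming Proposition~\ref{P:key}]
A finite union of families of polynomial complexity has polynomial complexity. So we may assume that $\F$ itself does. Order the functions so that $a_1\ll\cdots\ll a_\ell$, and put $h=a_\ell^\eta$.

Fix an integer $m\geq0$ and $0<\delta<1$. For $F_1,\ldots,F_\ell\in\F$ let
$$
D_N(F_1,\ldots,F_\ell)=\E_{N<n\leq2N}\Big(\prod_{i<\ell}F_i(k_i(n))\Big)\Delta F_\ell(k_\ell(n)+m).
$$
Put $Q=a_\ell(2N)^2$, and let $\F_N$ be a $\delta$-net for $\F$ on $[1,Q]$. By \eqref{E:doubling} we have $|\F_N|^\ell\leq h(N)^{C_0}$ for large $N$, with $C_0$ independent of $N$.

For a tuple in $\F_N^\ell$, condition on $g_1,\ldots,g_{\ell-1}$. Apply Proposition~\ref{P:key} with $C=C_0+1$, with $A_n=a_\ell(n)$, and with the functions
$$
k\mapsto F_\ell(k+m)\prod_{i<\ell}F_i(k_i(n)).
$$
A union bound shows that $|D_N|\leq\delta$ on all of $\F_N^\ell$, except with probability at most $1/h(N)$. These probabilities are summable in $N$.

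Almost surely, for large $N$ all the integers at which $D_N$ evaluates the $F_i$ lie in $[1,Q]$. The Borel--Cantelli lemma therefore gives, almost surely,
$$
\limsup_{N\to\infty}\ \sup_{\F^\ell}|D_N|\leq(2\ell+1)\delta.
$$
Let $\delta\to0$ along a sequence. We find that almost surely $D_N\to0$ for every $m$ and every tuple in $\F^\ell$.

For a bounded sequence, if the averages over $(N,2N]$ tend to $0$, then so do the averages over $[1,N]$. Summing in $m$, we get for every $M\in\N$ that
$$
\E_{1\leq n\leq N}\Big(\prod_{i<\ell}F_i(k_i(n))\Big)\Big(F_\ell(k_\ell(n))-\E_{0\leq m<M}F_\ell(k_\ell(n)+m)\Big)\to0.
$$
If $F_\ell$ has a uniform mean, then the inner average is uniformly close to $c(F_\ell)$ for large $M$. So $F_\ell(k_\ell(n))$ may be replaced by $c(F_\ell)$ without affecting the limit. Induction on $\ell$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:A} and \ref{T:several}]
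Apply Theorem~\ref{T:general} to the family $\mathcal N$ of Lemma~\ref{L:complexity}. Its conclusion passes to uniform limits. The products $f_1\otimes\cdots\otimes f_\ell$ of continuous functions with values in $[0,1]$ span a dense subspace of $C(X_1\times\cdots\times X_\ell)$. This proves Theorem~\ref{T:several}, and the case $\ell=1$ is Theorem~\ref{T:A}$(ii)$.

For part $(i)$, note that the proof above applies to $qa_g$ for each $q\in\N$, with $qh$ in place of $h$. So almost surely $(ii)$ holds for all the sequences $[qa_g(n)]$. Given $f\in C(X)$ and $b\in G$, put
$$
\rho(q)=\sup\{|f(b^\tau y)-f(y)|\colon y\in X,\ 0\leq\tau\leq1/q\}.
$$
Then $\rho(q)\to0$, and $f(b^{a_g(n)}x)$ is within $\rho(q)$ of $f((b^{1/q})^{[qa_g(n)]}x)$. The averages of the latter converge to the mean of $(f(b^{k/q}x))_{k\in\N}$. That mean is within $\rho(q)$ of the mean of $f$ along the flow $(b^sx)_{s\geq0}$, which is the integral of $f$ over the closure of the flow orbit. Letting $q\to\infty$ proves $(i)$.

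Lastly, suppose that $a(t)\geq e^{ct}$ for large $t$. By l'H\^opital's rule the limit of $(\log a)'$ is positive or infinite. Since $a_g/a\to1$, the sequence $[a_g(n)]$ is lacunary. By the theorem of de Mathan \cite{dM} and Pollington \cite{Po}, there is an irrational $\beta$ such that $([a_g(n)]\beta)_{n\in\N}$ is not dense in $\T$.
\end{proof}

\subsection{Two facts about Gaussians}
The first fact lets us extract independent randomness from $g$ along prescribed polynomials.

\begin{lemma}\label{L:split}
Let $q_1,\ldots,q_r$ be real polynomials that vanish at $0$ and satisfy $\sum_i\norm{q_i}_1^2\leq1$.

Then $g$ has the same distribution as $\tilde g+\sum_i\xi_iq_i$, where $\xi_1,\ldots,\xi_r$ are independent standard Gaussians and $\tilde g$ is a random power series independent of them.
\end{lemma}

\begin{proof}
Let $d$ bound the degrees, and regard each $q_i$ as its coefficient vector in $\R^d$. The positive semidefinite matrix $\Sigma=\sum_iq_iq_i^{T}$ has trace at most $1$, so $I-\Sigma$ is positive semidefinite. Let the first $d$ coefficients of $\tilde g$ be centered Gaussian with covariance $I-\Sigma$. Let the later coefficients be standard Gaussians, independent of each other and of the first $d$.
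\end{proof}

The second fact is that for every $F\colon\Z\to[0,1]$, every $B\in\R$, and a standard Gaussian $\xi$,
\begin{equation}\label{E:smooth}
\big|\bE\,\Delta F([B+N\xi])\big|\leq1/N.
\end{equation}
Indeed, let $\psi$ be the density of $B+N\xi$. The expectation equals $\int F([y])(\psi(y-1)-\psi(y))\,dy$, and this is at most $\norm{\psi'}_{L^1}\leq1/N$ in absolute value.

\subsection{Proof of Proposition~\ref{P:key} for slow growth}
Since $\log h\in\Han$, either $\log h(t)\ll t^{2/3}$ or $\log h(t)\succ t^{2/3}$. Here we assume the former. Put
$$
J=\log h(N),\qquad k=\lceil5CJ/\log N\rceil,\qquad K=\lceil8k/\delta\rceil.
$$
Implied constants may depend on $h$, $C$, and $\delta$. Since $J\succ\log N$, we have $k,K\ll J/\log N$. Therefore
\begin{equation}\label{E:budget}
\log N+K+k\log\log N=o(J).
\end{equation}

Divide the integers of $(N,2N]$ into consecutive intervals $W_1,\ldots,W_K$ whose lengths differ by at most one. For large $N$ these lengths lie between $N/(2K)$ and $2N/K$, and they exceed $N^{1/4}$. Let
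$$
Y_j=\E_{n\in W_j}\Delta F_n([Z_n]),
$$
so that $|Y_j|\leq1$.

Suppose that the event in the proposition occurs. Then the intervals with $|Y_j|\geq\delta/2$ contain at least $\delta N/2$ integers, so there are at least $\delta K/4\geq2k$ of them. Hence there is a set $\mathcal J$ of $k$ indices, all of the same parity, with $|Y_j|\geq\delta/2$ for $j\in\mathcal J$. There are at most $2^K$ possible sets $\mathcal J$. By Markov's inequality, the probability of the event is at most
\begin{equation}\label{E:Markov}
2^K(2/\delta)^{2k}\max_{\mathcal J}\ \bE\prod_{j\in\mathcal J}Y_j^2.
\end{equation}

Fix $\mathcal J$. The last expectation is the average, over all choices of $n_j,n_j'\in W_j$ for $j\in\mathcal J$, of
\begin{equation}\label{E:term}
\bE\prod_{j\in\mathcal J}\Delta F_{n_j}([Z_{n_j}])\,\Delta F_{n_j'}([Z_{n_j'}]).
\end{equation}
Fix one such choice. Let $S$ be the set of all chosen points, and let $\mathcal J'=\{j\in\mathcal J\colon n_j\neq n_j'\}$. For $j\in\mathcal J'$, apply Lemma~\ref{L:Lagrange} to $S$ and $n_j$, and multiply the resulting polynomial by $N/h(n_j)$. This gives a polynomial $q_j$ with $q_j(0)=0$ and
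$$
h(n_j)q_j(x_{n_j})=N,\qquad q_j(x_m)=0\quad(m\in S\setminus\{n_j\}).
$$
By \eqref{E:budget} and the bound $h(n_j)\geq e^J$, we have $\norm{q_j}_1\leq e^{-J/2}$ for large $N$. In particular $\sum_j\norm{q_j}_1^2\leq ke^{-J}\leq1$.

By Lemma~\ref{L:split} we may write $g=\tilde g+\sum_{j\in\mathcal J'}\xi_jq_j$. Condition on $\tilde g$. For $j\in\mathcal J'$ the variable $Z_{n_j}$ is then a constant plus $N\xi_j$, and $Z_m$ is constant for every other $m\in S$. The $\xi_j$ are independent, and each occurs in exactly one factor of \eqref{E:term}. By \eqref{E:smooth}, the absolute value of \eqref{E:term} is at most $N^{-|\mathcal J'|}$.

The proportion of pairs in $W_j$ with $n_j=n_j'$ is $1/|W_j|$. Averaging over all choices gives
$$
\bE\prod_{j\in\mathcal J}Y_j^2\leq\prod_{j\in\mathcal J}\Big(\frac1{|W_j|}+\frac1N\Big)\leq(2N^{-1/4})^k.
$$
Since $K\leq9k/\delta$, for large $N$ the bound \eqref{E:Markov} is at most
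$$
N^{-k/5}\leq e^{-CJ}=h(N)^{-C}.
$$

\subsection{Proof of Proposition~\ref{P:key} for fast growth}
Now assume that $\log h(t)\succ t^{2/3}$. Let $p_n$ be the polynomials of Lemma~\ref{L:Chebyshev}. The polynomials $Np_n$, $N<n\leq2N$, satisfy the hypothesis of Lemma~\ref{L:split}. So we may write
$$
g=\tilde g+N\sum_{N<m\leq2N}\xi_mp_m.
$$
Let $\mathcal B_n$ be the $\sigma$-algebra generated by $\tilde g$ and the $\xi_m$ with $m<n$. Then
$$
Z_n=Z_n'+R_n,\qquad Z_n'=B_n+N\xi_n,\qquad R_n=N\sum_{n<m\leq2N}\xi_m\,h(n)p_m(x_n),
$$
where $B_n$ is $\mathcal B_n$-measurable.

Except with probability at most $2Ne^{-N^2/2}$, every $|\xi_m|$ is at most $N$. In that case $|R_n|\leq N^{-7}$ for every $n$. Let $I_n$ be the indicator of the event $\norm{Z_n'}\leq N^{-7}$. Outside the exceptional event we have $[Z_n]=[Z_n']$ whenever $I_n=0$, and so
\begin{equation}\label{E:compare}
\big|\E_{N<n\leq2N}\Delta F_n([Z_n])\big|\leq\big|\E_{N<n\leq2N}\Delta F_n([Z_n'])\big|+2\,\E_{N<n\leq2N}I_n.
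\end{equation}

Given $\mathcal B_n$, the variable $Z_n'$ is Gaussian with standard deviation $N$. Using \eqref{E:smooth}, we get
$$
\big|\bE(\Delta F_n([Z_n'])\mid\mathcal B_n)\big|\leq1/N,\qquad \bE(I_n\mid\mathcal B_n)\ll N^{-7}.
$$
After subtracting these conditional means, both sequences are martingale differences bounded by $2$. By Azuma's inequality, each of their two averages exceeds $\delta/4$ in absolute value with probability at most $2e^{-\delta^2N/128}$. If neither does, then the right side of \eqref{E:compare} is at most $\delta$ for large $N$.

The probability in the proposition is therefore at most $4e^{-\delta^2N/128}+2Ne^{-N^2/2}$. This is at most $h(N)^{-C}$ for large $N$, because $\log h(N)\prec N$. This completes the proof of Proposition~\ref{P:key}, and of Theorems~\ref{T:A}--\ref{T:general}.

\section{Hardy sequences with prescribed values}\label{S:flexible}

\subsection{A construction}
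Let $a$ be as in Theorem~\ref{T:flexible}, put $h=a^\eta$, and let $p_n$, $n\geq n_0$, be given by Lemma~\ref{L:Chebyshev}. Enlarge $n_0$ so that $a(n)\geq2$ for $n\geq n_0$ and $\sum_{n\geq n_0}(n+1)n^{-10}\leq1/2$.

Given any numbers $c_n\in[0,n+1]$, define
$$
g=\sum_{n\geq n_0}c_np_n,\qquad B_n=a(n)+h(n)\sum_{n_0\leq m<n}c_mp_m(x_n).
$$
The series converges in $\norm{\cdot}_1$. So $g$ is a power series with $g(0)=0$ and radius of convergence at least $1$. We also have $a(n)/2\leq B_n\leq2a(n)$. Lemma~\ref{L:Chebyshev} gives
\begin{equation}\label{E:online}
a_g(n)=B_n+c_n+\sum_{m>n}c_m\,h(n)p_m(x_n)=B_n+c_n+O(n^{-8}).
\end{equation}
The number $B_n$ depends only on the $c_m$ with $m<n$. So we may choose the $c_n$ one at a time, knowing $B_n$ when we choose $c_n$.

\subsection{Proof of Theorem~\ref{T:flexible}}
For part $(i)$, let $c_n$ be the fractional part of $\beta_n-B_n$, and apply \eqref{E:online}.

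For part $(ii)$ we choose $c_n$ at random, with a bias that only a polynomial phase of degree $s+1$ can detect. Such phases were used in \cite{FLW} to separate the orders of recurrence for general sets of integers. Put
$$
w(k)=\cos(2\pi\sqrt2\,k^{s+1}),\qquad \epsilon_n=(-1)^{[\log n]}.
$$
By Weyl's theorem, the averages of $w$ and $w^2$ over an interval tend to $0$ and $1/2$ as its length grows, uniformly in its position. We enlarge $n_0$ so that the average of $w$ has absolute value less than $1$ on every interval of length at least $n_0$.

At step $n$, let $V_n$ be the interval of $n$ consecutive integers starting at $\lceil B_n\rceil$. Choose $k_n\in V_n$ with probability proportional to $1+\epsilon_nw(k_n)$, and put $c_n=k_n+\frac12-B_n$. Then $c_n\in[0,n+1]$, and \eqref{E:online} shows that $[a_g(n)]=k_n$ for all large $n$. For a bounded sequence $F$, the conditional mean of $F(k_n)$ given the earlier choices is
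\begin{equation}\label{E:conditional}
M_n(F)=\frac{\E_{k\in V_n}F(k)(1+\epsilon_nw(k))}{\E_{k\in V_n}(1+\epsilon_nw(k))}.
\end{equation}

Let $\F$ be a family of polynomial complexity. We claim that almost surely
\begin{equation}\label{E:martingale}
\E_{1\leq n\leq N}\big(F(k_n)-M_n(F)\big)\to0\quad\text{for every }F\in\F.
\end{equation}
Fix $\delta>0$. For large $N$ and $N<n\leq2N$, every possible interval $V_n$ lies in $[1,Q]$, where $Q=3a(2N)$. A $\delta$-net on $[1,Q]$ has $e^{o(N)}$ elements, since $\log a(t)\prec t$. For each element, Azuma's inequality shows that the average of $F(k_n)-M_n(F)$ over $(N,2N]$ exceeds $\delta$ in absolute value with probability at most $2e^{-\delta^2N/2}$. By the Borel--Cantelli lemma, almost surely these averages are at most $3\delta$ in absolute value for all large $N$ and all $F\in\F$. The claim follows.

Fix an outcome for which \eqref{E:martingale} holds for every $F\in\mathcal N$ and for $F=(1+w)/2$. By Lemma~\ref{L:complexity}, it then holds for every sequence $F(k)=f(b^kx)$ with $f\colon X\to[0,1]$ continuous.

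Suppose that $G$ is connected, simply connected, and $s$-step nilpotent. Then \eqref{E:conditional} and Lemma~\ref{L:orthogonal} give $M_n(F)\to c(F)$. Hence $(b^{k_n}x)_{n\in\N}$ is equidistributed in the orbit closure.

On the other hand, \eqref{E:conditional} gives $M_n(w)=\epsilon_n/2+o(1)$. Therefore
$$
\E_{1\leq n\leq N}w(k_n)=\tfrac12\,\E_{1\leq n\leq N}\epsilon_n+o(1).
$$
At $N=[e^j]$ the last average is $(-1)^{j-1}\frac{e-1}{e+1}+o(1)$, so it does not converge. Thus $(\sqrt2\,k_n^{s+1})_{n\in\N}$ has no limiting distribution in $\T$. This completes the proof.

\subsection{Proof of Proposition~\ref{P:rigid}}
Every admissible series $g=\sum_{j\geq1}\omega_jx^j$ satisfies $|\omega_j|\leq R^j$ for some $R\in\N$ and all $j$. So it suffices to treat the series that satisfy this bound for one fixed $R$.

Let $N$ be so large that $Rx_n\leq(\log N)^{-1/2}\leq1/2$ for $n>N$. Put
$$
J=\log(Na(2N))\ll\sqrt N,\qquad d=\lceil2J/\log\log N\rceil.
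$$
Discard the terms of $g$ with $j>d$, and round each remaining $\omega_j/R^j$ toward $0$ to a multiple of $e^{-J}$. Each of these two operations changes $g(x_n)$ by at most $e^{-J}$. So $a_g(n)$ changes by at most $2/N$ for $N<n\leq2N$. The number of polynomials that can result is at most
$$
(3e^J)^d=\exp\big(O(N/\log\log N)\big).
$$

For one such polynomial $p$, the sequences $(\beta_n)$ with $\norm{a_p(n)-\beta_n}\leq1/3$ for all $N<n\leq2N$ form a set of measure $(2/3)^N$. Hence, for large $N$, the sequences that are within $1/4$ of some $a_g$ throughout $(N,2N]$ lie in a set of measure at most $(2/3)^Ne^{o(N)}$. These measures are summable, and the Borel--Cantelli lemma finishes the proof.

\end{document}
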